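\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\V}{\mathrm{Var}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the central limit theorems for the limiting point processes of permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the microscopic scale, the eigenangles of Ewens permutation matrices, with or without uniform random phases, converge to explicit point processes. Bahier proved that the number of points of these processes in a long interval is asymptotically normal. We deduce both of his theorems from one short argument: a bounded linear statistic of the GEM distribution is asymptotically normal once the points are multiplied by an independent factor having a density, and deleting the first point produces such a factor. The variance estimates are obtained with a bounded error, except for intervals whose endpoints have an irrational ratio. In that case the error term originally stated can fail, and we determine exactly the ratios for which it holds.
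\end{abstract}

\section{Introduction}

\subsection{Eigenvalue counts for random permutation matrices}

A cycle of length $\ell$ in a permutation contributes the $\ell$-th roots of unity to the spectrum of its matrix. Counting eigenvalues in an arc is therefore a question about cycle lengths, and Wieand~\cite{W00} used this to prove Gaussian fluctuations for uniform permutations.

Fix $\theta>0$. Let $M_n$ be the matrix of an Ewens permutation of size $n$, that is, a permutation drawn with probability proportional to $\theta$ raised to its number of cycles. The modified matrix $\widetilde M_n$ is obtained by multiplying the non-zero entries of $M_n$ by independent uniform phases. Both ensembles have been studied at three scales.

\subsubsection*{Macroscopic and mesoscopic scales}

For a fixed arc, the count is asymptotically normal with variance of order $\log n$. See Wieand~\cite{W00,W03} for $\theta=1$, and Ben Arous and Dang~\cite{BD} and Bahier~\cite{Bmeso} for general $\theta$. Arcs that shrink more slowly than $1/n$ are treated in~\cite{Bmeso}, and smooth statistics at that scale by Bahier and Najnudel~\cite{BN}.

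\subsubsection*{Microscopic scale}

Let $U_1,U_2,\dots$ be independent with density $\theta t^{\theta-1}$ on $(0,1)$, and put
\begin{equation}\label{eq:gem}
y_j=U_1\cdots U_{j-1}(1-U_j),\qquad j\geq1 .
\end{equation}
The law of $(y_j)$ is called GEM$(\theta)$, and $\sum_j y_j=1$ almost surely. Let $\Phi_1,\Phi_2,\dots$ be uniform on $[0,1)$, independent of each other and of $(y_j)$. Najnudel and Nikeghbali~\cite{NN} showed that the eigenangles of $M_n$ and $\widetilde M_n$, multiplied by $n/2\pi$, converge away from the origin to the point processes
\[
\tau_\infty=\sum_{j\geq1}\ \sum_{k\in\Z\setminus\{0\}}\delta_{k/y_j}
\qquad\text{and}\qquad
\widetilde\tau_\infty=\sum_{j\geq1}\ \sum_{k\in\Z}\delta_{(k+\Phi_j)/y_j}.
\]
Only these definitions are used below.

\subsection{Main results and outline of the paper}

We give a new proof of the two main results of Bahier~\cite[Theorems 5 and 6]{B}. All references to~\cite{B} are to the arXiv text of March 2018. Implied constants may depend on $\theta$ and on the parameter held fixed, namely $a$ in point $(i)$ below and $\nu$ in point $(ii)$.

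\begin{theorem}\label{thm:mod}
As $A\to\infty$,
\[
\frac{\widetilde\tau_\infty([0,A])-A}{\sqrt{\frac\theta6\log A}}\overset{d}{\longrightarrow}\mathcal N(0,1).
\]
\end{theorem}

\begin{theorem}\label{thm:perm}
For $a,b>0$, let $X=\tau_\infty((a,a+b])$.
\begin{enumerate}[label=(\roman*)]
\item If $a$ is fixed and $b\to\infty$, then
\[
\E(X)=b-\frac\theta2\log b+\OO(1),\qquad \V(X)=\frac\theta3\log b+\OO(1).
\]
\item If $\nu>1$ is fixed, $b=(\nu-1)a$ and $a\to\infty$, then $\E(X)=(\nu-1)a+\OO(1)$ and
\[
\V(X)=\begin{cases}
\frac\theta6\left(1-\frac1{rs}\right)\log a+\OO(1)&\text{if $\nu=r/s$ in lowest terms,}\\[3pt]
\frac\theta6\log a+o(\log a)&\text{if $\nu$ is irrational.}
\end{cases}
\]
\end{enumerate}
In both cases, $(X-\E(X))/\sqrt{\V(X)}\overset{d}{\longrightarrow}\mathcal N(0,1)$.
\end{theorem}

In~\cite{B}, the three variance estimates are stated with the error $\OO(\sqrt{\log b})$ or $\OO(\sqrt{\log a})$. Theorem~\ref{thm:perm} improves the first two. For irrational $\nu$, the argument in~\cite{B} gives only $o(\log a)$, and \emph{the stated error $\OO(\sqrt{\log a})$ is false for some $\nu$}. The next result proves it for every $\nu$ for which it is true.

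\begin{prop}\label{prop:irr}
Let $\nu>1$ be irrational, with continued fraction convergents $p_n/q_n$, $n\geq0$. As $a\to\infty$,
\begin{equation}\label{eq:cf}
\V\big(\tau_\infty((a,\nu a])\big)=\frac\theta6\log a-\frac\theta6\sum_{n\geq0}\frac{\log\min(a,q_{n+1})}{p_nq_n}+\OO(1).
\end{equation}
Consequently, this variance is $\frac\theta6\log a+\OO(\sqrt{\log a})$ if and only if $\log q_{n+1}=\OO(q_n^4)$. It is $\frac\theta6\log a+\OO(1)$ if and only if $\sum_n q_n^{-2}\log q_{n+1}<\infty$.
\end{prop}

\begin{remark}
Both conditions hold when $\nu$ is not a Liouville number, hence for almost every $\nu$. Both fail for the number whose $(n+1)$-th partial quotient is defined recursively as $2^{q_n^5}$, since then $q_{n+1}\geq2^{q_n^5}$.
\end{remark}

All the probability in the paper is contained in the following statement. Let $\mu$ be the measure $\frac\theta x\,\dd x\,\dd\phi$ on $(0,1)\times[0,1)$.

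\begin{prop}\label{prop:gem}
For a measurable function $f:(0,1)\times[0,1)\to[-1,1]$ with $\int|f|\,\dd\mu<\infty$, set
\[
S=\sum_{j\geq1}f(y_j,\Phi_j),\qquad m=\int f\,\dd\mu,\qquad v=\int f^2\,\dd\mu .
\]
\begin{enumerate}[label=(\roman*)]
\item The quantities $|\E(S)-m|$ and $|\V(S)-v|$ are bounded by a constant depending only on $\theta$.
\item Along any sequence of such functions with $v\to\infty$, we have $(S-m)/\sqrt v\overset{d}{\longrightarrow}\mathcal N(0,1)$.
\end{enumerate}
\end{prop}

The only earlier proofs of Theorems~\ref{thm:mod} and~\ref{thm:perm} that we know are those of~\cite{B}, which are separate. The first splits the indices $j$ into three ranges and estimates oscillatory integrals. The second builds a continuous Feller coupling from the scale invariant spacing lemma~\cite{ABT06}, bounds its error in $L^2$, evaluates the resulting integrals for integer endpoints, and extends to real endpoints. Here none of these steps is needed. Multiplying the $y_j$ by a gamma variable makes them a Poisson process, for which normality is immediate. By linearity, the gamma density can be replaced by any density, and~\eqref{eq:gem} shows that $(y_j)_{j\geq2}$ is a GEM sequence multiplied by $U_1$.

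The ingredients are classical. The gamma representation is Kingman's~\cite{K}, and its use through Laplace transforms was developed by Pitman and Yor~\cite{PY} and Handa~\cite{H}. In particular, the two identities behind Section~\ref{sec:clt} appear, without marks, in~\cite[Theorem 3.2 and Proposition 3.3]{H}. Our change of density is in the spirit of R\'enyi's mixing limit theorems~\cite{R}, and is related to the description of the Poisson--Dirichlet law as a conditioned Poisson process~\cite{ABT99}. From~\cite{B} we keep the expression of the counts through fractional parts, the expansion of Campbell's formula, and the use of logarithmic averages and equidistribution. We invoke none of its results. Continued fraction series similar to~\eqref{eq:cf} occur in the study of the autocorrelation of the fractional part~\cite{BM}.

Proposition~\ref{prop:gem} is proved in Section~\ref{sec:gem}, and the two theorems follow in Sections~\ref{sec:mod} and~\ref{sec:perm}. Section~\ref{sec:irr}, on which the theorems do not depend, proves Proposition~\ref{prop:irr}.

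\section{Linear statistics of the GEM distribution. Proof of Proposition~\ref{prop:gem}}
\label{sec:gem}

We use two standard properties of $(y_j)$.

\emph{Watterson's formulas} (\cite{Wa}; see also \cite[Theorem 2.1]{H}). Let $h(x)=(1-x)^{\theta-1}$ for $0<x<1$, and $h(x)=0$ for $x\geq1$. For non-negative measurable functions $F$,
\begin{equation}\label{eq:watt}
\E\sum_jF(y_j)=\theta\int_0^1F(x)\frac{h(x)}x\,\dd x,\qquad
\E\sum_{i\neq j}F(y_i,y_j)=\theta^2\int_0^1\!\!\int_0^1F(x,y)\frac{h(x+y)}{xy}\,\dd x\,\dd y .
\end{equation}
Indeed, $(y_j)$ is in size-biased order, so the left-hand sides are the expectations of $F(y_1)/y_1$ and of $F(y_1,y_2)(1-y_1)/(y_1y_2)$. By~\eqref{eq:gem}, $y_1$ and $(y_1,y_2)$ have densities $\theta h(x)$ and $\theta^2h(x+y)/(1-x)$.

\emph{The gamma representation} \cite[Chapter 9]{K}. Let $\beta>0$, and let $G$ be independent of $(y_j,\Phi_j)_{j\geq1}$, with density
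\[
\gamma_\beta(t)=\beta^\theta t^{\theta-1}\e^{-\beta t}/\Gamma(\theta),\qquad t>0 .
\]
Then the points $Gy_j$ form a Poisson process on $(0,\infty)$ with intensity $\frac\theta x\e^{-\beta x}\dd x$. By the marking theorem, the pairs $(Gy_j,\Phi_j)$ with $Gy_j<1$ form a Poisson process with intensity $\e^{-\beta x}\dd\mu$.

\subsection{Expectation and variance}

Put $\bar f(x)=\int_0^1f(x,\phi)\,\dd\phi$. By~\eqref{eq:watt},
\[
\E(S)=\int fh\,\dd\mu,\qquad
\V(S)=\int f^2h\,\dd\mu+\theta^2\int_0^1\!\!\int_0^1\bar f(x)\bar f(y)\,\frac{h(x+y)-h(x)h(y)}{xy}\,\dd x\,\dd y .
\]
Since $|f|\leq1$, point $(i)$ follows once we know that
\[
K=\int_0^1\frac{|h(x)-1|}x\,\dd x\qquad\text{and}\qquad
K'=\int_0^1\!\!\int_0^1\frac{|h(x+y)-h(x)h(y)|}{xy}\,\dd x\,\dd y
\]
are finite. The same bounds, applied to $|f|$, justify the absolute convergence of the sums and integrals above.

Clearly $K<\infty$. For $x,y\leq\frac13$, the numbers $1-x-y$ and $(1-x)(1-y)$ lie in $[\frac13,1]$ and differ by $xy$, so the integrand of $K'$ is bounded. By symmetry, it remains to consider $x>\frac13$. With $c=1-x$ we have $h(x+y)=h(x)h(y/c)$, and comparing both $h(y/c)$ and $h(y)$ with $1$ gives
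\[
\int_0^1|h(y/c)-h(y)|\,\frac{\dd y}y\leq2K+\log\frac1c .
\]
This region therefore contributes at most $3\int_0^1(2K-\log c)\,c^{\theta-1}\dd c<\infty$. \qed

\subsection{Asymptotic normality}
\label{sec:clt}

Extend $f$ by $0$ for $x\geq1$, fix a real number $\lambda$, and define for $t>0$
\[
\varphi(t)=\E\exp\bigg(\frac{i\lambda}{\sqrt v}\Big(\sum_{j\geq1}f(ty_j,\Phi_j)-m\Big)\bigg).
\]
The series converges absolutely almost surely, by~\eqref{eq:watt}. We claim that, as $v\to\infty$,
\begin{equation}\label{eq:weak}
\int_0^\infty\big(\varphi(t)-\e^{-\lambda^2/2}\big)\,w(t)\,\dd t\longrightarrow0\qquad\text{for every }w\in L^1(0,\infty).
\end{equation}

First take $w=\gamma_\beta$. Campbell's formula \cite[Section 3.2]{K} states that $\E\exp(i\sum F)=\exp\int(\e^{iF}-1)\,\dd\Lambda$ when a real function $F\in L^1(\Lambda)$ is summed over a Poisson process of intensity $\Lambda$. With the gamma representation, it gives
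\[
\int_0^\infty\varphi(t)\gamma_\beta(t)\,\dd t=\exp\bigg(\int\big(\e^{i\lambda f/\sqrt v}-1\big)\e^{-\beta x}\,\dd\mu-\frac{i\lambda m}{\sqrt v}\bigg).
\]
Removing the factor $\e^{-\beta x}$ changes the exponent by at most $\frac{|\lambda|}{\sqrt v}\int\beta x\,\dd\mu=\frac{|\lambda|\beta\theta}{\sqrt v}$. Since $|f|^3\leq f^2$, the exponent then becomes
\[
\int\Big(\e^{i\lambda f/\sqrt v}-1-\frac{i\lambda f}{\sqrt v}\Big)\dd\mu=-\frac{\lambda^2}2+\OO\Big(\frac{|\lambda|^3}{\sqrt v}\Big).
\]
Thus~\eqref{eq:weak} holds for each $\gamma_\beta$. By uniqueness of Laplace transforms, a bounded function orthogonal to every $\gamma_\beta$ vanishes almost everywhere. Hence the $\gamma_\beta$ span a dense subspace of $L^1(0,\infty)$. As $|\varphi|\leq1$, the claim follows.

Now take for $w$ the density of $U_1$. By~\eqref{eq:gem}, $(y_{j+1}/U_1,\Phi_{j+1})_{j\geq1}$ is a copy of $(y_j,\Phi_j)_{j\geq1}$ independent of $U_1$. So $\int\varphi w$ is the characteristic function at $\lambda$ of
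\[
\frac{S-f(y_1,\Phi_1)-m}{\sqrt v}.
\]
By~\eqref{eq:weak} this variable converges in distribution to $\mathcal N(0,1)$. Since $|f(y_1,\Phi_1)|\leq1$, point $(ii)$ is proved. \qed

\section{Matrices with random phases. Proof of Theorem~\ref{thm:mod}}
\label{sec:mod}

It remains to compute $m$ and $v$ for the relevant functions $f$. We write $\{x\}$ for the fractional part of $x$.

\begin{lem}\label{lem:avg}
Let $g$ be bounded and measurable on $(0,\infty)$, with mean value $c=\lim_{T\to\infty}\frac1T\int_0^Tg$. Then, as $a\to\infty$,
\[
\int_1^ag(x)\,\frac{\dd x}x=c\log a+o(\log a),
\]
and the error is $\OO(1)$ if $g$ is periodic. If $g(x)=\OO(x)$ near $0$, the same estimates hold for $\int_0^1g(ax)\,\frac{\dd x}x$.
\end{lem}

\begin{proof}
The function $R(x)=\int_1^x(g-c)$ is $o(x)$, and it is bounded if $g$ is periodic. Integrating by parts, the error equals $R(a)/a+\int_1^aR(x)x^{-2}\dd x$. Finally, $\int_0^1g(ax)\frac{\dd x}x=\int_0^ag(x)\frac{\dd x}x$.
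\end{proof}

There are $\lfloor Ay_j\rfloor+\one_{\Phi_j\leq\{Ay_j\}}$ integers $k$ with $0\leq k+\Phi_j\leq Ay_j$. As $\sum_jy_j=1$, we get
\[
\widetilde\tau_\infty([0,A])=A+S\qquad\text{for}\qquad f(x,\phi)=\one_{\phi\leq\{Ax\}}-\{Ax\}.
\]
The integrals of $f$, $f^2$ and $|f|$ with respect to $\phi$ are $0$, $g(Ax)$ and $2g(Ax)$, where $g(x)=\{x\}(1-\{x\})$. This function is periodic with mean value $\frac16$, and $0\leq g(x)\leq x$. Hence $f\in L^1(\mu)$, $m=0$ and $v=\frac\theta6\log A+\OO(1)$. Proposition~\ref{prop:gem}$(ii)$ gives the theorem. \qed

\section{Permutation matrices. Proof of Theorem~\ref{thm:perm}}
\label{sec:perm}

We have $X=\sum_j\big(\lfloor(a+b)y_j\rfloor-\lfloor ay_j\rfloor\big)$, that is,
\[
X=b-S\qquad\text{for}\qquad f(x,\phi)=\{(a+b)x\}-\{ax\}.
\]
Here $|f|\leq\min(1,(a+b)x)$, so Proposition~\ref{prop:gem} applies. It gives $\E(X)=b-m+\OO(1)$ and $\V(X)=v+\OO(1)$, where
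\[
m=\theta\int_a^{a+b}\{x\}\,\frac{\dd x}x,\qquad v=\theta\int_0^1\big(\{(a+b)x\}-\{ax\}\big)^2\,\frac{\dd x}x .
\]
With Slutsky's lemma, it also gives the central limit theorem as soon as $v\to\infty$. The estimates below therefore complete the proof.

\subsection{Proof of point $(i)$}

The periodic functions $\{x\}$ and $\{x\}^2$ have mean values $\frac12$ and $\frac13$. Moreover $|f^2-\{(a+b)x\}^2|\leq2ax$, and $a$ is fixed. Lemma~\ref{lem:avg} yields $m=\frac\theta2\log b+\OO(1)$ and $v=\frac\theta3\log b+\OO(1)$. \qed

\subsection{Proof of point $(ii)$}

Now $0\leq m\leq\theta\log\nu$, and $v=\theta\int_0^1g(ax)\frac{\dd x}x$ with $g(x)=(\{\nu x\}-\{x\})^2$. By Lemma~\ref{lem:avg}, we only need the mean value of $g$.

If $\nu$ is irrational, the line $(x,\nu x)$ is equidistributed modulo $\Z^2$ (Kronecker--Weyl). The mean value is then $\int_0^1\!\int_0^1(x-y)^2\,\dd x\,\dd y=\frac16$.

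If $\nu=r/s$ in lowest terms, $g$ has period $s$. Let $\psi(x)=\{x\}-\frac12$, whose Fourier series is
\begin{equation}\label{eq:fourier}
\psi(x)=-\sum_{k\geq1}\frac{\sin2\pi kx}{\pi k}.
\end{equation}
The frequencies common to $\psi(rx)$ and $\psi(sx)$ are the multiples of $rs$. Parseval's identity gives Franel's classical formula $\int_0^1\psi(rx)\psi(sx)\,\dd x=\sum_{d\geq1}\frac1{2\pi^2d^2rs}=\frac1{12rs}$. The mean value of $g$ is thus
\[
\int_0^1\big(\psi(rx)-\psi(sx)\big)^2\dd x=\frac16-\frac1{6rs},
\]
which is positive because $\nu>1$. \qed

\section{The error term for irrational ratios. Proof of Proposition~\ref{prop:irr}}
\label{sec:irr}

Let $a>1$. By Section~\ref{sec:perm}, and Lemma~\ref{lem:avg} applied to $\psi(x)^2$ and $\psi(\nu x)^2$,
\[
\V\big(\tau_\infty((a,\nu a])\big)=\frac\theta6\log a-\theta J+\OO(1),\qquad J=2\int_1^a\psi(x)\psi(\nu x)\,\frac{\dd x}x .
\]
The series~\eqref{eq:fourier} converges in $L^2$ on bounded intervals, so
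\[
J=\lim_{N\to\infty}\frac1{\pi^2}\sum_{1\leq k,l\leq N}\frac{C(k-l\nu)-C(k+l\nu)}{kl},\qquad C(\delta)=\int_1^a\cos(2\pi\delta x)\,\frac{\dd x}x .
\]
For $\delta\neq0$, put $T(\delta)=\max\big(1,\min(a,1/|\delta|)\big)$. Replacing the cosine by $1$ on $[1,T(\delta)]$ and integrating by parts on $[T(\delta),a]$, we find, uniformly in $a$,
\[
C(\delta)=\log T(\delta)+\OO\Big(\frac1{1+|\delta|}\Big).
\]
These errors are summable. Indeed, with $D=1+|k-l\nu|$ we have $kD\geq l$, whence
\[
\frac1{klD}\leq l^{-5/4}(kD)^{-3/4}\leq l^{-5/4}\big(k^{-3/2}+D^{-3/2}\big).
\]
Since also $1+k+l\nu\geq D$ and $T(k+l\nu)=1$, we obtain
\begin{equation}\label{eq:J}
J=\frac1{\pi^2}\sum_{k,l\geq1}\frac{\log T(k-l\nu)}{kl}+\OO(1).
\end{equation}

We use the following facts on continued fractions~\cite{Kh}. One has $q_{n+2}\geq2q_n$ and $\frac1{2q_{n+1}}<|p_n-q_n\nu|<\frac1{q_{n+1}}$. By Legendre's theorem, $|k-l\nu|<\frac1{2l}$ implies that $k/l$ is a convergent. Note also that $q_n\leq p_n\leq(\nu+1)q_n$, as $\nu>1$.

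For each $l$, at most two values of $k$ give a non-zero term in~\eqref{eq:J}, and they satisfy $k\geq l$. If $k/l$ is not a convergent, the term is at most $l^{-2}\log(2l)$, so such terms contribute $\OO(1)$. The other pairs are $(k,l)=(dp_n,dq_n)$ with $d\geq1$ and $n\geq0$, and for them
\[
\log T(k-l\nu)=\log\min(a,q_{n+1})+\OO(\log2d).
\]
Dividing by $d^2p_nq_n$ and summing gives
\[
J=\frac16\Delta(a)+\OO(1),\qquad\Delta(a)=\sum_{n\geq0}\frac{\log\min(a,q_{n+1})}{p_nq_n},
\]
which is~\eqref{eq:cf}.

By monotone convergence, $\Delta$ is bounded if and only if $\sum_nq_n^{-2}\log q_{n+1}<\infty$. If $\Delta(a)=\OO(\sqrt{\log a})$, take $a=q_{n+1}$ and keep only the $n$-th term. This gives $q_n^{-2}\log q_{n+1}=\OO(\sqrt{\log q_{n+1}})$, that is, $\log q_{n+1}=\OO(q_n^4)$. Conversely, this condition and the inequality $q_{n+2}\geq2q_n$ give
\[
\Delta(a)=\OO\bigg(\sum_{n:\,q_n^4\leq\log a}q_n^2+\log a\sum_{n:\,q_n^4>\log a}q_n^{-2}\bigg)=\OO\big(\sqrt{\log a}\big).
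\]
This completes the proof. \qed

\end{document}
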